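# The Loewy–Radwan problem over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every field $\mathbb F$ and all $n,k$, we determine the greatest dimension of a linear space of $n\times n$ matrices over $\mathbb F$ whose members have at most $k$ distinct eigenvalues in $\mathbb F$. When $|\mathbb F|>k$ we do the same for eigenvalues in the algebraic closure. In particular, the Loewy–Radwan conjecture holds over every field of characteristic not $2$ with more than $k$ elements. We extend the classification of its extremal spaces to odd characteristic when $|\mathbb F|\ge k+3$. We also prove de Seguins Pazzis's conjecture on spaces of triangularizable matrices over $\mathbb F_2$, including the equality case.

## 1. Introduction

Let $\mathbb F$ be a field with algebraic closure $K$, and let $q=|\mathbb F|\le\infty$. A linear subspace $\mathcal S\subseteq M_n(\mathbb F)$ is **$k$-spec** if each of its members has at most $k$ distinct eigenvalues in $\mathbb F$. It is **$\bar k$-spec** if each has at most $k$ distinct eigenvalues in $K$. Loewy and Radwan [LR] conjectured that, in characteristic $0$ and for $k<n$, a $\bar k$-spec space has dimension at most
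$$\ell(n,k)=\binom n2+\binom k2+1 .$$

### Previous results

- Gerstenhaber [Ge] and Serezhkin [Se] proved that a space of nilpotent matrices has dimension at most $\binom n2$. Equality holds only for conjugates of the space $N_n$ of strictly upper triangular matrices.
- Omladič and Šivic [OŠ] proved the Loewy–Radwan conjecture over algebraically closed fields of characteristic $0$, and classified the extremal spaces for $k\ge3$.
- Over general fields, de Seguins Pazzis found the greatest dimension of a $k$-spec space for $k=1$ [P1], for $k=2$ in characteristic not $2$ [P2], and for $k=2$ in characteristic $2$ [P3].

As [P3] points out, the methods of [OŠ] cover neither positive characteristic nor $k$-spec spaces, even in characteristic $0$. We remove both restrictions.

### New results

The *join* $\mathcal A\vee\mathcal C$ is the space of block matrices $\left(\begin{smallmatrix}A&*\\0&C\end{smallmatrix}\right)$ with $A\in\mathcal A$ and $C\in\mathcal C$. Put $U_t=\mathbb FI_t+N_t$. The space $M_{k-1}\vee U_{n-k+1}$ is $\bar k$-spec of dimension $\ell(n,k)$.

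**Theorem A.** *Let $q\ge3$ and $1\le k<\min(n,q)$.*

*(a) The greatest dimension of a $k$-spec subspace of $M_n(\mathbb F)$ is $\ell(n,k)+\varepsilon$. Here $\varepsilon$ is the largest applicable value in the table, or $0$ if no row applies.*

*(b) The same holds for $\bar k$-spec subspaces, using rows 1–3 only.*

| Row | Char. | Condition | $\varepsilon$ | Example |
|---|---|---|---|---|
| 1 | $2$ | $n=k+1$ | $1$ | $M_{k-1}\vee\mathfrak{sl}_2$ |
| 2 | $2$ | $k\in\{2,3\}$, $n\ge k+2$ | $1$ | $\mathfrak{sl}_2^{\vee(k-1)}\vee U_{n-2k+2}$ |
| 3 | $2$ | $(n,k)=(4,2),(6,3),(8,4)$ | $2,\,2,\,1$ | $\mathfrak{sl}_2^{\vee k}$ |
| 4 | any | $k=q-2$; in characteristic $2$ also $k=q-3$ | $k-1$ | $\mathbb FI+(\mathfrak{sl}_k\vee N_{n-k})$ |
| 5 | $2$ | $k=q-1$, $n\ge k+2$ | $1$ | $\mathfrak{sl}_{q-2}\vee\mathfrak{sl}_2\vee U_{n-q}$ |
| 6 | $2$ | $(n,k)=(q-2+2j,\ q-3+j)$, $j=0,1,2$ | $2k-1,\,k,\,2$ | $\mathfrak{sl}_{q-2}\vee\mathfrak{sl}_2^{\vee j}$ |

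Rows 4–6 concern finite fields only. If $k\ge\min(n,q)$, all of $M_n(\mathbb F)$ is $k$-spec, and the case $q=2$, $k=1$ is in [P1]. So (a) completes the solution for all $n$, $k$ and $\mathbb F$.

In characteristic not $2$, the answer in (a) is $\ell(n,k)$ unless $q=k+2$, and the answer in (b) is always $\ell(n,k)$. The hypothesis $q>k$ is needed in (b): otherwise all upper triangular matrices form a $\bar k$-spec space.

Theorem A follows from a statement about *arbitrary* matrix spaces. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb F^n$.

**Theorem B.** *Let $q\ge3$ and let $\mathcal S\subseteq M_n(\mathbb F)$ be any subspace. After a suitable conjugation over $\mathbb F$, the space $D\subseteq\mathbb F^n$ of diagonals of the upper triangular members of $\mathcal S$ satisfies*
$$\dim\mathcal S\le\binom n2+\dim D+\#\{i<j:\ e_i-e_j\in D\}.$$

The same method treats the equality case.

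**Theorem C.** *Let $\operatorname{char}\mathbb F\ne2$, $3\le k<n$ and $q\ge k+3$. Let $\mathcal S\subseteq M_n(\mathbb F)$ be $k$-spec of dimension $\ell(n,k)$.*

*(a) There are subspaces $X\subseteq Y\subseteq\mathbb F^n$ with $\dim Y/X=k-1$ such that $\mathcal S$ contains every operator that kills $X$ and maps into $Y$.*

*(b) If $\mathcal S$ is $\bar k$-spec, it is conjugate to $\mathbb FI+(N_x\vee M_{k-1}\vee N_p)$ with $x+p=n-k+1$, with one exception. When $\operatorname{char}\mathbb F=3$ and $n=k+2$, it may also be conjugate to $M_{k-1}\vee\mathcal W$ or $\mathcal W\vee M_{k-1}$, with $\mathcal W\subseteq M_3(\mathbb F)$ a $4$-dimensional $\bar1$-spec space.*

The spaces $\mathcal W$ are classified in [P1].

Over $\mathbb F_2$, a matrix has at most one nonzero eigenvalue in $K$ exactly when it is triangularizable. Both parts of the next theorem were conjectured in [P3, §1.3]; see also [P4].

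**Theorem D.** *A subspace of $M_n(\mathbb F_2)$ consisting of triangularizable matrices has dimension at most $\binom{n+1}2$. Equality holds exactly for the conjugates of joins of copies of $M_1(\mathbb F_2)$ and $\mathfrak{sl}_2(\mathbb F_2)$.*

### Method

The proofs in [DKK, OŠ] degenerate $\mathcal S$ to a Borel-fixed space, which requires a Zariski-closed hypothesis. Being $k$-spec is not such a hypothesis. We instead study the members of $\mathcal S$ that preserve a generic flag. If the flag is defined over $\mathbb F$, their eigenvalues lie in $\mathbb F$. The irreducibility of the Steinberg module shows that a sufficiently generic flag exists over $\mathbb F$ as soon as $q\ge3$, however large $n$ is.

## 2. Generic flags over small fields

Fix a subspace $\mathcal S\subseteq M_n(\mathbb F)$ with $n\ge2$, and let $\mathcal S_K$ be its $K$-span. Let $G=SL_n(K)$, with upper triangular subgroup $B$. Let $\mathfrak b$ and $\mathfrak n$ be the upper triangular and strictly upper triangular matrices over $K$. Put
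$$\mathfrak u_l=\{A\in\mathfrak n:\ a_{l,l+1}=0\}.$$
We identify vectors with diagonal matrices.

For $g\in G$, write $\mathcal S^g=g^{-1}\mathcal S_Kg$. For a subspace $\mathfrak h\subseteq M_n(K)$, set
$$\delta(\mathfrak h)=\min_{g\in G}\dim(\mathcal S^g\cap\mathfrak h).$$
Call $g$ **$\mathfrak h$-generic** if it attains this minimum. Such $g$ form a nonempty open subset of the irreducible variety $G$. When $g$ and $\mathfrak h$ are defined over $\mathbb F$, the intersection is too, and its dimension may be computed over $\mathbb F$.

The first lemma adapts a classical argument of Flanders [Fl].

**Lemma 1.** *If $g$ is $\mathfrak h$-generic and $T=\mathcal S^g$, then $[\xi,A]\in T+\mathfrak h$ for all $A\in T\cap\mathfrak h$ and $\xi\in M_n(K)$.*

*Proof.* For all but finitely many $t\in K$, define
$$\phi_t:\mathfrak h\to M_n(K)/T,\qquad H\mapsto(I+t\xi)H(I+t\xi)^{-1}.$$
Its rank is maximal at $t=0$. Let $\phi_0(H_1),\dots,\phi_0(H_r)$ be a basis of the image of $\phi_0$. Since $\phi_0(A)=0$, the function $t^{-1}\phi_t(A)$ is regular at $0$, with value $[\xi,A]$ modulo $T$. If this value were outside the image of $\phi_0$, then $\phi_t(H_1),\dots,\phi_t(H_r),\phi_t(A)$ would be independent for general $t$. This contradicts maximality. ∎

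Let $\Delta_i(g)$ be the leading principal $i\times i$ minor of $g$. Then $\Delta_i(gb)=\Delta_i(g)\Delta_i(b)$ for $b\in B$.

**Lemma 2.** *Let $f\ne0$ be a regular function on $G$ such that*
$$f(gb)=f(g)\prod_{i=1}^{n-1}\Delta_i(b)^{c_i}\qquad(g\in G,\ b\in B),$$
*with $0\le c_i<q$ for all $i$. Then $f(\gamma)\ne0$ for some $\gamma\in SL_n(\mathbb F)$.*

*Proof.* If $\mathbb F$ is infinite, $SL_n(\mathbb F)$ is dense in $G$. Let $\mathbb F$ be finite. Multiplying $f$ by $\prod\Delta_i^{q-1-c_i}$, we may assume that every $c_i$ equals $q-1$.

Under left translation, the regular functions with this transformation law form the Steinberg module of $G$ associated with $q$ [Ja, II.3.18–3.19]. This module is irreducible over $K$ as a representation of the finite group $SL_n(\mathbb F_q)$ [St]. The functions vanishing on $SL_n(\mathbb F_q)$ form a submodule for that group. It does not contain $\prod\Delta_i^{q-1}$, so it is zero. ∎

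**Lemma 3.** *There exists $\gamma\in SL_n(\mathbb F)$ that is*

*(a) $\mathfrak n$-generic, if $q\ge3$;*

*(b) $\mathfrak u_l$-generic, for a given $l$, if $q\ge4$;*

*(c) both $\mathfrak n$-generic and $(\mathfrak n+D_0)$-generic, for a given subspace $D_0\subseteq K^n$, if $q\ge5$.*

*Proof.* Let $\mathfrak h$ be stable under conjugation by $B$, and let $g_0$ be $\mathfrak h$-generic. Choose a complement $\mathcal S'$ of $\mathcal S_K\cap g_0\mathfrak hg_0^{-1}$ in $\mathcal S_K$. Enlarge it to a complement $C$ of $g_0\mathfrak hg_0^{-1}$ in $M_n(K)$. With respect to fixed bases, put
$$f_{\mathfrak h}(g)=\det\bigl(\mathfrak h\to M_n(K)/C,\ \ H\mapsto gHg^{-1}\bigr).$$
Then $f_{\mathfrak h}(g_0)\ne0$. If $f_{\mathfrak h}(g)\neq0$, then $g\mathfrak hg^{-1}\cap\mathcal S'=0$. As $\mathcal S'$ has codimension $\delta(\mathfrak h)$ in $\mathcal S_K$, such a $g$ is $\mathfrak h$-generic. Moreover,
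$$f_{\mathfrak h}(gb)=f_{\mathfrak h}(g)\det(\operatorname{Ad}b|_{\mathfrak h}).$$

For $\mathfrak h=\mathfrak n$ and $\mathfrak h=\mathfrak n+D_0$, the last factor is
$$\prod_{i<j}b_{ii}/b_{jj}=\prod_{i=1}^{n-1}\Delta_i(b)^2 .$$
For $\mathfrak h=\mathfrak u_l$, it is this product divided by $\Delta_l^2/(\Delta_{l-1}\Delta_{l+1})$, where $\Delta_0=\Delta_n=1$. Its exponents then lie between $0$ and $3$. Apply Lemma 2 to $f_{\mathfrak n}$, to $f_{\mathfrak u_l}$, and to $f_{\mathfrak n}f_{\mathfrak n+D_0}$. ∎

## 3. Proof of Theorem B

For $\gamma\in SL_n(\mathbb F)$, let $D(\gamma)\subseteq\mathbb F^n$ be the space of diagonals of the upper triangular members of $\gamma^{-1}\mathcal S\gamma$. For a partition $\pi$ of $\{1,\dots,n\}$, let $D_\pi\subseteq\mathbb F^n$ consist of the vectors whose coordinates sum to zero on each class. It is spanned by the $e_i-e_j$ with $i,j$ in a common class.

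**Proposition 4.** *There is a partition $\pi$ such that:*

*(i) $\delta(\mathfrak n)\le\sum_{J\in\pi}\binom{|J|}2$;*

*(ii) $D_\pi\subseteq D(\gamma)$ for every $\mathfrak n$-generic $\gamma\in SL_n(\mathbb F)$;*

*(iii) every class of size at least $2$ contains indices $l,l+1$ with $\delta(\mathfrak u_l)=\delta(\mathfrak n)-1$.*

*Proof.* For $h\ge1$, let $\mathfrak n_h$ be the span of the matrix units $E_{ij}$ with $j-i\ge h$. Put $\mathfrak h_{ij}=\mathfrak n+K(e_i-e_j)$. Choose $g\in G$ generic for all the spaces $\mathfrak n_h$, $\mathfrak u_l$ and $\mathfrak h_{ij}$, and put $T=\mathcal S^g$.

Call a pair $i<j$ *active* if some $A\in T\cap\mathfrak n_{j-i}$ has $a_{ij}\ne0$. Let $\pi$ be the partition into connected components of the graph of active pairs. The dimension of $(T\cap\mathfrak n_h)/(T\cap\mathfrak n_{h+1})$ is at most the number of active pairs with $j-i=h$. Summing over $h$ gives (i).

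Let $A$ witness that $(i,j)$ is active. The matrix $[E_{ji},A]$ is upper triangular, with diagonal $a_{ij}(e_j-e_i)$. By Lemma 1 it lies in $T+\mathfrak n$. Hence $\delta(\mathfrak h_{ij})=\delta(\mathfrak n)+1$. If $\gamma$ is $\mathfrak n$-generic, it follows that
$$\dim(\mathcal S^\gamma\cap\mathfrak h_{ij})\ge\delta(\mathfrak n)+1>\dim(\mathcal S^\gamma\cap\mathfrak n).$$
So $e_i-e_j\in D(\gamma)$, which proves (ii).

Suppose also that $j-i\ge2$. Then $[E_{j-1,i},A]$ lies in $\mathfrak n$, and its $(j-1,j)$ entry is $a_{ij}$. By Lemma 1 it lies in $T+\mathfrak n_{j-i}$, so $(j-1,j)$ is active. Thus each class of size at least $2$ contains an active pair $(l,l+1)$. For it, $T\cap\mathfrak u_l$ is a hyperplane of $T\cap\mathfrak n$, which proves (iii). ∎

*Proof of Theorem B.* The case $n=1$ is trivial. Otherwise choose an $\mathfrak n$-generic $\gamma\in SL_n(\mathbb F)$ by Lemma 3(a). Since $\mathfrak b$ has codimension $\binom n2$,
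$$\dim\mathcal S\le\binom n2+\dim D(\gamma)+\delta(\mathfrak n).\tag{1}$$
Now apply (i) and (ii). ∎

Here is a first application. Atkinson [At] proved the following bound over large fields, counting eigenvalues in $K$. The lack of a proof for small fields is noted in [Wi].

**Corollary 5.** *Let $q\ge3$. If every member of $\mathcal S$ has at most $r$ nonzero eigenvalues in $\mathbb F$, counted with multiplicity, then $\dim\mathcal S\le\binom n2+\binom{r+1}2$.*

*Proof.* Every vector of $D(\gamma)$ has at most $r$ nonzero coordinates, so $\dim D(\gamma)\le r$. As $q\ge3$, some vector of $D_\pi$ is nonzero at every index in a class of size at least $2$. These classes therefore have total size at most $r$, and $\delta(\mathfrak n)\le\binom r2$. Apply (1). ∎

## 4. Proof of Theorem A

We need some elementary facts about subset sums; compare [LW].

**Lemma 6.** *Let $q\ge3$ and $m\ge2$.*

*(a) If $m<q$, then $\mathbb F^\times$ has an $m$-element subset with sum zero, except exactly when $m=q-2$, or $\operatorname{char}\mathbb F=2$ and $m\in\{2,q-3\}$.*

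*(b) If $m\le q$, then $\mathbb F$ has an $m$-element subset with sum zero, except exactly when $\operatorname{char}\mathbb F=2$ and $m\in\{2,q-2\}$.*

*(c) If $\operatorname{char}\mathbb F\ne2$, $m\le q-4$ and $u\ne v$, then $\mathbb F\setminus\{u,v\}$ has an $m$-element subset with any prescribed sum.*

*Proof.* Let $c\in\mathbb F$, with $c\ne0$ in characteristic $2$. The two-element subsets with sum $c$ are pairwise disjoint, and there are $\lfloor q/2\rfloor$ of them.

(a) Size $0$ is possible. Size $1$ is not, and neither is size $2$ in characteristic $2$. For finite $\mathbb F$ the elements of $\mathbb F^\times$ sum to zero, so complementation exchanges the sizes $m$ and $q-1-m$. It remains to treat $2\le m\le(q-1)/2$, with $m\ge3$ in characteristic $2$. Choose $m-2$ distinct nonzero elements, with nonzero sum if the characteristic is $2$. Since $m-1<\lfloor q/2\rfloor$, some pair with the opposite sum avoids these elements and $0$.

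(b) Such a subset exists if and only if $\mathbb F^\times$ has a zero-sum subset of size $m$ or $m-1$. Apply (a).

(c) By complementation, assume $2\le m\le(q-3)/2$. Choose $m-2$ elements of $\mathbb F\setminus\{u,v\}$. Since $m<\lfloor q/2\rfloor$, some pair with the required sum avoids them and $u,v$. ∎

### The examples

Define the *excess* of a subspace of $M_t$ as its dimension minus $\binom t2$. Under joins, excess is additive and the number of eigenvalues is subadditive. The excesses of $M_m$, $\mathfrak{sl}_m$ and $U_t$ are $\binom{m+1}2$, $\binom{m+1}2-1$ and $1$. This gives the dimensions in the table.

In characteristic $2$, the space $\mathfrak{sl}_2$ is $\bar1$-spec, and $\mathfrak{sl}_{q-2}$ is $(q-3)$-spec by Lemma 6(b). In row 4, no member of $\mathfrak{sl}_k$ has $k$ distinct eigenvalues in $\mathbb F^\times$, by Lemma 6(a) (or trivially if $k=1$). So all the examples are $k$-spec, and those in rows 1–3 are $\bar k$-spec.

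### The upper bound in (a)

Let $\mathcal S$ be $k$-spec. We may assume $I\in\mathcal S$. Put $\eta=\dim\mathcal S-\ell(n,k)$, and assume $\eta\ge0$.

Take $\pi$ from Proposition 4, take any $\mathfrak n$-generic $\gamma\in SL_n(\mathbb F)$, and put $D=D(\gamma)$. Then $D$ contains $D_\pi$ and $\mathbf1=(1,\dots,1)$. Each vector of $D$ takes at most $k$ distinct values. It follows that $\dim D\le k$: otherwise some $k+1$ coordinates could be prescribed freely, and $q\ge k+1$.

Let $m_1\ge\dots\ge m_s\ge2$ be the sizes of the non-singleton classes. Put
$$\rho=\sum_i(m_i-1)=\dim D_\pi\le k,\qquad\sigma=\sum_{i<j}(m_i-1)(m_j-1).$$
Then $\sum\binom{m_i}2=\binom{\rho+1}2-\sigma$. Hence (1) and Proposition 4(i) give
$$\eta\le(\dim D-k)+\binom{\rho+1}2-\binom{k-1}2-\sigma.\tag{2}$$

We repeatedly use the following *filling rule*. In a vector of $D_\pi$, all but one of the coordinates in each class can be chosen freely. So a class of size $m_i$ can supply $m_i-1$ new values, as long as the total sought is at most $k+1\le q$.

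**Case 1: $\rho\le k-2$.** Then (2) gives $\eta=0$. It also forces $\dim D=k$, $\rho=k-2$, $\sigma=0$ and $\delta(\mathfrak n)=\binom{k-1}2$.

**Case 2: $\rho=k-1$.** Then $\eta\le\rho-\sigma$. If $k=1$, then $\eta=0$, so let $k\ge2$. We first note:

(†) *If $\pi$ has a singleton class, then $\mathbb F^\times$ has no zero-sum subset of size $m_1$.*

Indeed, such a subset on the first class, the value $0$ on the singleton, and the filling rule would give $\rho+2=k+1$ values.

If $s=1$, then $m_1=k<n$, so (†) applies, and $\eta\le k-1$. By Lemma 6(a), either row 4 applies, or $k=2=\operatorname{char}\mathbb F$ and row 1 or 2 applies.

Now let $s\ge2$. For $s=2$ we have $\sigma-\rho+1=(m_1-2)(m_2-2)$. For $s\ge3$ we have $\sigma\ge\rho$, with equality only for sizes $(2,2,2)$. Since $\eta\ge0$, the possible sizes are
$$(k-1,2)\ \text{ with }\eta\le1,\qquad(3,3)\text{ or }(2,2,2)\ \text{ with }\eta=0.$$

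In characteristic not $2$, none of these occurs. It suffices to find disjoint zero-sum subsets of $\mathbb F$ of sizes $m_1$ and $m_2$, since filling then gives $k+1$ values.

- If $m_2=2$, take $\{1,-1\}$ and a subset of its complement that is stable under negation and has size $m_1\le q-2$.
- For $(3,3)$ we have $k=5$ and $q\ge7$. Take a zero-sum triple in $\mathbb F^\times$ and its negative. They are disjoint, since two opposite entries in the triple would force the third to be $0$.

In characteristic $2$, only $(k-1,2)$ needs attention. If $n=k+1$, row 1 applies. Otherwise (†) and Lemma 6(a) give $k\in\{3,q-2,q-1\}$, and row 2, 4 or 5 applies.

**Case 3: $\rho=k$.** Then $\eta\le2k-1-\sigma$. Also $D_\pi=D$ contains $\mathbf1$, so there is no singleton class. A zero-sum subset of $\mathbb F$ of some size $m_i$ would give $k+1$ values by filling. By Lemma 6(b), the characteristic is $2$ and every $m_i$ is $2$ or $q-2$.

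If every $m_i=2$, then $n=2k$ and $\eta\le2k-1-\binom k2$. This bound equals $1,2,2,1$ for $k=1,2,3,4$, and is negative for $k\ge5$. These are rows 1 and 3.

Otherwise $q\ge8$ and $m_1=q-2$. Since $k\le q-1$, the remaining classes are $j\le2$ classes of size $2$. For $j=0,1,2$ we get $\sigma=0,\ k-1,\ 2k-3$. This is row 6, and (a) is proved.

### The upper bound in (b)

Suppose that $\mathcal S$ is $\bar k$-spec and that $\eta$ exceeds the value stated in (b). By the analysis above, $\mathbb F$ is finite and $3\le m_1\le q-2$. Moreover, either $\rho=k$, or $\rho=k-1$ and there is a singleton class.

Take $l,l+1$ in the first class as in Proposition 4(iii). By Lemma 3(b), choose a $\mathfrak u_l$-generic $\gamma\in SL_n(\mathbb F)$. Then $\dim(\mathcal S^\gamma\cap\mathfrak u_l)=\delta(\mathfrak n)-1$. Hence $\gamma$ is also $\mathfrak n$-generic, and $D_\pi\subseteq D(\gamma)$.

Embed $SL_2(\mathbb F)$ and $\mathfrak{sl}_2(\mathbb F)$ in rows and columns $l,l+1$. Each $h\in SL_2(\mathbb F)$ normalizes $\mathfrak u_l$, and $\dim(\mathcal S^\gamma\cap h\mathfrak nh^{-1})\ge\delta(\mathfrak n)$. Therefore $hE_{l,l+1}h^{-1}\in\mathcal S^\gamma+\mathfrak u_l$. These matrices span $\mathfrak{sl}_2(\mathbb F)$, so
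$$D_\pi+\mathfrak{sl}_2(\mathbb F)\subseteq\mathcal S^\gamma+\mathfrak u_l .$$
Adding an element of $\mathfrak u_l$ does not change the characteristic polynomial of a matrix on the left. Thus, for $d\in D_\pi$, we may replace $d_l,d_{l+1}$ by the roots of any monic quadratic over $\mathbb F$ with root sum $d_l+d_{l+1}$. The result is the list of eigenvalues of a member of $\mathcal S$.

Choose the other $m_1-2$ coordinates of the first class to be distinct, nonzero, and of nonzero sum. Every nonzero element of $\mathbb F_q$ is the trace of an element of $\mathbb F_{q^2}\setminus\mathbb F_q$: take one with nonzero trace and rescale it. So the quadratic can be chosen irreducible. The first class then supplies $m_1$ distinct nonzero eigenvalues in $K$. Filling, together with the singleton if $\rho=k-1$, gives $k+1$ eigenvalues. This contradiction proves (b). ∎

## 5. Proof of Theorem C

Put $m=k-1$, so that $m\ge2$ and $n-m\ge2$. By Theorem A, $\mathcal S$ has the greatest possible dimension, so $I\in\mathcal S$. We write $y\otimes\psi$ for the operator $z\mapsto\psi(z)y$, and $W^\perp$ for the annihilator of $W$ in the dual space.

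**Step 1: the generic diagonal.** Under our hypotheses, only Case 1 of Section 4 can occur. So $\pi$ has a single non-singleton class $J$, of size $m$. Also $\delta(\mathfrak n)=\binom m2$, and $\dim D(\gamma)=k$ for every $\mathfrak n$-generic $\gamma\in SL_n(\mathbb F)$.

Every $d\in D(\gamma)$ is constant outside $J$. Indeed, if it took values $u\ne v$ there, Lemma 6(c) would let us add a vector of $D_\pi$ and obtain $m+2=k+1$ values. By dimension, $D(\gamma)$ spans
$$D_0=\{d\in K^n:\ d\text{ is constant outside }J\}.$$

Put $\mathfrak h=\mathfrak n+D_0$. Choosing $\gamma$ as in Lemma 3(c), we get
$$\delta(\mathfrak h)=\dim(\mathcal S^\gamma\cap\mathfrak b)=\binom m2+k.$$
As $\mathfrak h\subseteq\mathfrak b$, this number also equals $\delta(\mathfrak b)$.

Let $\mathcal U$ be the dense open set of complete flags $\Phi=(\Phi_1\subset\dots\subset\Phi_n=K^n)$ corresponding to the cosets $gB$ with $g$ generic for $\mathfrak n$, $\mathfrak h$ and $\mathfrak b$. For such $g$, the space $T=\mathcal S^g$ satisfies $T\cap\mathfrak b=T\cap\mathfrak h$. Let $\mathcal S(\Phi)$ be the space of members of $\mathcal S_K$ that preserve $\Phi$.

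**Step 2: each $\Phi\in\mathcal U$ has an adapted basis $v_1,\dots,v_n$ such that**
$$\mathcal S(\Phi)=KI\oplus\operatorname{span}\{v_i\otimes v_j^*:\ i,j\in J,\ i\le j\}.\tag{3}$$

Choose $d\in K^n$ that is zero on $J$ and has distinct nonzero entries with sum zero outside $J$. The functional $A\mapsto\sum d_ia_{ii}$ on $\mathfrak b$ vanishes on $\mathfrak h$, hence on $T\cap\mathfrak b$. Extend it to a functional $A\mapsto\operatorname{tr}(ZA)$ on $M_n(K)$ that vanishes on $T$. Then $Z$ is upper triangular with diagonal $d$.

For $A\in T\cap\mathfrak b$, Lemma 1 applied to $\mathfrak h$ gives $\operatorname{tr}(Z[\xi,A])=0$ for all $\xi$. So $A$ commutes with $Z$. Take a basis adapted to the flag and consisting of generalized eigenvectors of $Z$. Then $A$ preserves $\operatorname{span}\{v_j:j\in J\}$ and each line $Kv_i$ with $i\notin J$. Its diagonal is constant outside $J$. This gives the inclusion $\subseteq$ in (3), and the dimensions agree.

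In particular, $\mathcal S(\Phi)$ is an associative algebra. Since $n-m\ge2$, its rank-one elements lie in the second summand of (3).

**Step 3: the subspaces $X$ and $Y$.** Let $a=\min J$ and $b=\max J$. The nilpotent members of $\mathcal S(\Phi)$ form a vector bundle over $\mathcal U$. Their $(m-1)$-fold products span the line $K\,v_a\otimes v_b^*$. Hence
$$y(\Phi)=[v_a],\qquad\varphi(\Phi)=[v_b^*]$$
are well-defined morphisms from $\mathcal U$ to projective spaces.

For $y\ne0$, let $L(y)=\{\psi:\ y\otimes\psi\in\mathcal S_K\}$. If $y\in\Phi_a$ and $\psi\in\Phi_{a-1}^\perp$, then $y\otimes\psi$ preserves $\Phi$. So (3) yields:

(‡) *If $\Phi\in\mathcal U$, $0\ne y\in\Phi_a$ and $L(y)\cap\Phi_{a-1}^\perp\ne0$, then $[y]=y(\Phi)$ and $\dim(L(y)\cap\Phi_{a-1}^\perp)=m$.*

Fix $\Phi\in\mathcal U$ and let $[y]=y(\Phi)$. We claim that $\dim L(y)>a$. Suppose not. Consider the $(a-1)$-dimensional subspaces $W$ with $L(y)\cap W^\perp\ne0$. They form an irreducible variety, the image of a Grassmann bundle over $\mathbb P(L(y))$. It contains $\Phi_{a-1}$. Since $\dim L(y)\le a$, its general member satisfies $\dim(L(y)\cap W^\perp)=1$.

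The condition that $y\notin W$ and that $W\subset W+Ky$ extends to a flag in $\mathcal U$ is open, and it holds for $W=\Phi_{a-1}$. So it holds for a general member as well. This contradicts (‡), because $m\ge2$, and proves the claim.

The inequality $\dim L(y)>a$ is a closed condition. It therefore holds on the closure $\mathcal Y$ of $y(\mathcal U)$, and it implies $L(y)\cap\Phi_{a-1}^\perp\ne0$ for every flag $\Phi$. By (‡),
$$\mathcal Y\cap\mathbb P(\Phi_a)=\{y(\Phi)\}\qquad(\Phi\in\mathcal U).$$
Thus the irreducible variety $\mathcal Y$ meets a general $(a-1)$-plane in exactly one point. It has codimension $a-1$ and, by Bertini's theorem, degree $1$. So $\mathcal Y=\mathbb P(Y)$ for a subspace $Y$ of dimension $n-a+1$. Dually, the closure of $\varphi(\mathcal U)$ is $\mathbb P(X^\perp)$ for a subspace $X$ of dimension $n-b$.

Both $X$ and $Y$ are defined over $\mathbb F$. For finite $\mathbb F$, this holds because the construction is Galois-invariant. For infinite $\mathbb F$, the $\mathbb F$-rational flags are dense in $\mathcal U$, and $y(\Phi)$, $\varphi(\Phi)$ are rational at those flags.

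**Step 4: proof of (a).** The fibre of $\Phi\mapsto(y(\Phi),\varphi(\Phi))$ over a point $([y],[\varphi])$ of its image is contained in
$$\{\Phi:\ y\in\Phi_a,\ \Phi_{b-1}\subseteq\ker\varphi\}.$$
This set has codimension $(b-1)+(n-1-a)$ in the flag variety. So the image has codimension at most $1$ in $\mathbb P(Y)\times\mathbb P(X^\perp)$.

The image lies in the hypersurface $\varphi(y)=0$. This hypersurface is irreducible, since the pairing between $Y$ and $X^\perp$ has rank at least $b-a+1\ge2$. Hence the image is dense in it, and every bilinear form vanishing on the image is a multiple of the pairing. Consequently $\mathcal S_K$ contains all trace-zero members of $Y\otimes X^\perp$.

Take $\Phi\in\mathcal U$ in general position with respect to $X$ and $Y$. For $a\le i\le b$, choose $y_i\in Y\cap\Phi_i$ and $\psi_i\in X^\perp\cap\Phi_{i-1}^\perp$ with $\psi_i(y_i)=1$. The operator $R_i=y_i\otimes\psi_i$ preserves $\Phi$ and has diagonal $e_i$. The algebra $\mathcal S(\Phi)$ contains $R_a-R_b$, and hence its square. That square lies in $Y\otimes X^\perp$ and has trace $2\ne0$. Therefore
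$$Y\otimes X^\perp\subseteq\mathcal S_K .$$
In particular $e_i\in D_0$ for $a\le i\le b$. So $J=\{a,\dots,b\}$ and $\dim Y-\dim X=m$.

From now on we work over $\mathbb F$. If $X\not\subseteq Y$, the pairing between $Y$ and $X^\perp$ has rank at least $k$. Choose $y_1,\dots,y_k\in Y$ and $\psi_1,\dots,\psi_k\in X^\perp$ dual to each other, and distinct $\lambda_1,\dots,\lambda_k\in\mathbb F^\times$. Since $n>k$, the operator $\sum\lambda_i\,y_i\otimes\psi_i\in\mathcal S$ has the $k+1$ eigenvalues $0,\lambda_1,\dots,\lambda_k$. This is impossible, so $X\subseteq Y$, and (a) is proved.

**Step 5: proof of (b).** Let $\mathcal S$ be $\bar k$-spec, let $V=\mathbb F^n$, and let $A\in\mathcal S$. Consider any decomposition $V=X\oplus M\oplus P$ with $Y=X\oplus M$. Let $A_X$ and $A_P$ be the first and last diagonal blocks of $A$. Adding an element of $Y\otimes X^\perp$ makes $A$ block lower triangular, with these two blocks unchanged and an arbitrary middle block. Since $q\ge m+2$,
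$$A_X\oplus A_P\text{ has only one eigenvalue in }K.\tag{4}$$

Suppose that $AY\not\subseteq Y$. Choose $y\in Y\setminus X$ with $Ay\notin Y$, and a decomposition with $y\in M$. Let $\mu$ be the eigenvalue in (4). Identify $P$ with $V/Y$, and let $v\ne0$ be the class of $Ay$. For $\psi\in P^*$, replace $P$ by $\{z+\psi(z)y:z\in P\}$. This leaves $A_X$ unchanged and replaces $A_P$ by $A_P+v\otimes\psi$.

Given $\lambda\in\mathbb F\setminus\{\mu\}$, choose $\psi$ with $\psi((\lambda-A_P)^{-1}v)=1$. Then $\lambda$ becomes an eigenvalue. If $X\ne0$, or if $v$ is not a cyclic vector of $A_P$, then $\mu$ remains an eigenvalue, contradicting (4). Otherwise $\dim P=n-m\ge2$ and $v$ is cyclic. Then $A_P+v\otimes\psi$ can be given any monic characteristic polynomial of that degree, which again contradicts (4).

So $Y$ is $\mathcal S$-invariant and, dually, so is $X$. Put $x=\dim X$ and $p=\dim V/Y$. Among the operators preserving $X$ and $Y$, the space $\mathcal S$ is the full preimage of a $\bar1$-spec space
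$$\mathcal W\subseteq\operatorname{End}(X)\times\operatorname{End}(V/Y),\qquad\dim\mathcal W=\binom x2+\binom p2+1 .$$

Suppose $x,p>0$. By Theorem A, the two projections of $\mathcal W$ have dimensions at most $\binom x2+1$ and $\binom p2+1$. So $\mathcal W$ meets the two factors in spaces of dimensions at least $\binom x2$ and $\binom p2$. These spaces consist of nilpotent operators. By the Gerstenhaber–Serezhkin theorem, $\mathcal W=\mathbb FI+(N_x\times N_p)$ in suitable bases.

If $x=0$ or $p=0$, then $\mathcal W$ is a $\bar1$-spec subspace of $M_t(\mathbb F)$ of dimension $\binom t2+1$, where $t=n-m$. In characteristic not $2$, such a space is conjugate to $U_t$ unless $t=3=\operatorname{char}\mathbb F$. This is [P1] for $t\ge3$; for $t=2$, its trace-zero part is a line of nilpotent matrices. This proves (b). ∎

## 6. Proof of Theorem D

Let $\mathbb F=\mathbb F_2$. The stated joins have dimension $\binom{n+1}2$, and their members are triangularizable.

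Conversely, let $\mathcal S$ consist of triangularizable matrices. Then $\operatorname{tr}A^3=\operatorname{tr}A$ on $\mathcal S$. Summing this identity over the seven nonempty subsums of $A,B,C$ gives
$$\operatorname{tr}(A[B,C])=0.\tag{5}$$
By trilinearity, (5) holds on $\mathcal S_K$. Null spaces of this form were studied in characteristic $0$ in [Hi].

**The bound.** Grade $M_n(K)$ by $\deg E_{ij}=2^j-2^i$. Let $W$ be the span of the lowest homogeneous components of the members of $\mathcal S_K$. It is a limit of diagonal conjugates of $\mathcal S_K$ in the Grassmannian, so it has the same dimension and satisfies (5). The off-diagonal matrix units have distinct nonzero degrees. Hence
$$W=D\oplus\operatorname{span}\{E_{ij}:(i,j)\in\Gamma\}$$
for a diagonal space $D$ and a loopless directed graph $\Gamma$. By (5), $\Gamma$ has no directed triangle, and $d_i=d_j$ for all $d\in D$ whenever $\{i,j\}$ is a $2$-cycle of $\Gamma$.

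Take a maximal family of vertex-disjoint $2$-cycles, say $s$ of them. Then $\dim D\le n-s$. There are at most two arcs between a $2$-cycle and any other vertex, since three would create a directed triangle. Deleting the $s$ cycles one at a time leaves a graph with no $2$-cycle. Counting arcs gives $|\Gamma|\le\binom n2+s$. So $\dim\mathcal S\le\binom{n+1}2$.

**Equality forces closure under powers.** Assume equality. Then $D$ contains every vector that is constant on each of the $s$ cycles. So $W$ contains a cyclic matrix, with $s$ Jordan blocks of size $2$. Containing a cyclic matrix is an open condition on subspaces. Hence $\mathcal S_K$ contains one, and cyclic matrices are dense in $\mathcal S_K$.

Let $A\in\mathcal S_K$ be cyclic. By (5), the map $[A,\cdot\,]$ sends $\mathcal S_K$ into its trace-orthogonal complement, which has dimension $\binom n2$. Its kernel on $\mathcal S_K$ therefore has dimension at least $n$, so it is the whole centralizer $K[A]$.

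By density, $\mathcal S_K$ contains $I$ and all powers of all its members. Polarizing squares shows that it is closed under $AB+BA$. Polarizing cubes gives $A^2B+ABA+BA^2$, hence $ABA$, and then $ABC+CBA$. So $\mathcal S$ is closed under these operations too.

**The diagonal blocks.** Write $I=P_1+\dots+P_r$ with nonzero orthogonal idempotents $P_i\in\mathcal S$ and $r$ maximal. Let $V_i$ be the image of $P_i$, of dimension $n_i$. Then $\mathcal S=\bigoplus_{i\le j}\mathcal S_{ij}$, where
$$\mathcal S_{ii}=P_i\mathcal SP_i,\qquad\mathcal S_{ij}=\{P_iAP_j+P_jAP_i:\ A\in\mathcal S\}\quad(i\ne j).$$

The bound just proved gives $\dim\mathcal S_{ii}\le\binom{n_i+1}2$. For $i\ne j$, the form $\operatorname{tr}(P_i[\cdot,\cdot])$ is nondegenerate on $\operatorname{Hom}(V_j,V_i)\oplus\operatorname{Hom}(V_i,V_j)$, and it vanishes on $\mathcal S_{ij}$ by (5). So $\dim\mathcal S_{ij}\le n_in_j$. These bounds sum to $\binom{n+1}2$, so all of them are equalities.

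If some $A\in\mathcal S_{ii}$ had both eigenvalues $0$ and $1$ on $V_i$, the idempotent $A^{2^n}$ would split $P_i$. Thus each member of $\mathcal S_{ii}$ has a single eigenvalue on $V_i$. For $n_i\ge3$ this implies $\dim\mathcal S_{ii}\le\binom{n_i}2+1$ by [P1], which is too small. Hence $\mathcal S_{ii}$ is $M_1(\mathbb F_2)$ or $\mathfrak{sl}_2(\mathbb F_2)$.

**The off-diagonal blocks.** Fix bases of the $V_i$. Let $X^\dagger$ be the transpose of $X$ with the orders of its rows and columns reversed. This operation reverses products and fixes every member of $M_1(\mathbb F_2)$ and $\mathfrak{sl}_2(\mathbb F_2)$.

Fix $i\ne j$. Write the members of $\mathcal S_{ij}$ as $Z=\left(\begin{smallmatrix}0&X\\Y^\dagger&0\end{smallmatrix}\right)$, with $X,Y\in H=M_{n_i\times n_j}(\mathbb F_2)$. For $A\in\mathcal S_{ii}$ and $C\in\mathcal S_{jj}$, the operation $Z\mapsto AZC+CZA$ sends $(X,Y)$ to $(AXC,AYC)$.

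Each $\mathcal S_{ii}$ generates the algebra $M_{n_i}(\mathbb F_2)$. So the pairs $(X,Y)$ form a sub-bimodule of $H\oplus H$ of dimension $\dim H$. As $H$ is absolutely simple, this sub-bimodule is defined by $X=0$, by $Y=0$, or by $X=Y$.

The last case is impossible. If $n_i=n_j$, the space $\mathcal S$ would contain a matrix acting on $V_i\oplus V_j$ as $\left(\begin{smallmatrix}I&I\\I&0\end{smallmatrix}\right)$, with minimal polynomial $t^2+t+1$. If $(n_i,n_j)=(2,1)$, it would contain one acting as $E_{21}+(E_{13}+E_{32})$, with characteristic polynomial $t^3+1$. The case $(1,2)$ is symmetric. Neither polynomial splits over $\mathbb F_2$.

So each $\mathcal S_{ij}$ equals $\operatorname{Hom}(V_j,V_i)$ or $\operatorname{Hom}(V_i,V_j)$. This defines a tournament on $\{1,\dots,r\}$. By (5) it has no directed triangle, so it is a linear order. In that order, $\mathcal S$ is the join of the spaces $\mathcal S_{ii}$. ∎
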